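\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Minimal self-duality conditions for Ocone martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Rheinl\"ander and Schmutz, a continuous martingale $Y$ is Ocone
if and only if all the exponentials $\cE(\int\phi\,dY)$, with $\phi$ bounded and
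deterministic, are martingales and are self-dual as processes. We show that it
is enough to test put-call symmetry on one payoff, at one maturity, for step
functions $\phi$ with three prescribed values. Two values are never enough. We
also find the exact thresholds for pathwise and for conditional self-duality.
Finally, we construct conditionally symmetric continuous martingales which are
not Ocone, answering a question of Tehranchi.
\end{abstract}

\section{Introduction}

Put-call symmetry allows a call to be exchanged for puts struck on the other
side of the forward price. It holds when the law of the price agrees with the
law of its reciprocal after a change of num\'eraire, and conditional forms of
this self-duality underlie semi-static hedges of barrier options,
see~\cite{CL}. The standard continuous examples are the models whose volatility
is independent of the driving Brownian motion~\cite{RT}. In these models the
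stochastic logarithm $Y$ of the price is an Ocone martingale. Our subject is the
converse: how much symmetry forces $Y$ to be Ocone?

Tehranchi~\cite{T} showed that conditional self-duality of $\cE(Y)$ corresponds
to conditional symmetry of $Y$, and asked whether the latter implies the Ocone
property. Rheinl\"ander and Schmutz~\cite{RS} record this question as open, and
we know of no later answer. Building on Vostrikova and Yor~\cite{VY}, they
characterised Ocone martingales by \emph{strong self-duality}. This requires
that for every bounded deterministic leverage $\phi$ the process
$S^\phi=\cE(\int\phi\,dY)$ is a martingale whose entire path is self-dual.
Other characterisations, by sign changes, characteristic functionals and
reflections, are given in~\cite{O,DEY,SS,CV,BL}. Invariance under the L\'evy
transformation was linked in~\cite{DEY} to an ergodicity problem, for which see
the recent preprint~\cite{L}.

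We show that very little of strong self-duality is needed. Fix any three real
numbers and a single payoff $f$, subject to mild conditions. Our main result,
Theorem~\ref{th:payoff}, states that a continuous local martingale is Ocone if
and only if
\[
E[f(S^\phi_T)]=E[S^\phi_Tf(1/S^\phi_T)]
\]
for all step functions $\phi$ with these three values. One moment, one pair of
strikes, or the at-the-money skew will do. We also determine exactly which sets
of values suffice for each of the three usual notions of self-duality
(Corollary~\ref{cor:sharp}). The negative statements all come from one
martingale with bounded volatility in a Brownian filtration. It is conditionally
symmetric at every horizon and is not Ocone, so the answer to Tehranchi's
question is negative (Theorems~\ref{th:tehranchi} and~\ref{th:sharp}).

\section{Definitions and general properties}

Let $(\Omega,\cF,\mathbb F,P)$ satisfy the usual conditions and let $T>0$.
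Throughout, $Y$ is a continuous semimartingale on $[0,T]$ with $Y_0=0$, and
$A=[Y]$. For a bounded Borel function $\phi$ on $[0,T]$ put
\[
X^\phi=\int\phi\,dY-\frac12\int\phi^2\,dA,\qquad S^\phi=\exp(X^\phi).
\]
For $D\subset\R$, let $\cS(D)$ be the set of step functions with finitely many
steps and values in $D$. The letter $\Gamma$ denotes a standard normal variable
independent of everything else, and $C$ a deterministic constant which may
change from line to line.

\begin{definition}
$Y$ is an \textbf{Ocone martingale} if, conditionally on $A$, it is a centred
Gaussian process with independent increments and variance function $A$.
\end{definition}

Equivalently, $Y$ is a Brownian motion run with an independent continuous
clock~\cite{O,DEY}. We impose no integrability, so in general such a $Y$ is only
a local martingale in its natural filtration.

\begin{definition}
Let $S$ be positive, continuous and adapted, with $S_0=1$. It is
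\textbf{put-call symmetric} at $T$ if
\begin{equation}\label{pcs}
E[f(S_T)]=E[S_Tf(1/S_T)]
\end{equation}
for all Borel $f\ge0$. It is \textbf{pathwise self-dual} if
$E[F(S)]=E[S_TF(1/S)]$ for all Borel $F\ge0$ on $C[0,T]$. It is
\textbf{conditionally self-dual} if
\[
E[f(S_T/S_\tau)\mid\cF_\tau]=E[(S_T/S_\tau)f(S_\tau/S_T)\mid\cF_\tau]
\]
for all Borel $f\ge0$ and all stopping times $\tau\le T$. The process $Y$ is
\textbf{conditionally symmetric} if the law of $Y_T-Y_\tau$ given $\cF_\tau$ is
symmetric for all such $\tau$.
\end{definition}

Conditional self-duality is called simply self-duality in~\cite{RS}. Both
conditional notions pass to any smaller filtration to which the process is
adapted. The result that we improve reads as follows. It is not used in our
proofs.

\begin{theorem}[Rheinl\"ander and Schmutz~\cite{RS}]\label{th:RS}
A continuous martingale $Y$ is Ocone if and only if, for every bounded Borel
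$\phi$, the process $S^\phi$ is a pathwise self-dual martingale.
\end{theorem}

We first recall why Ocone martingales have all these symmetries,
cf.~\cite{T,RS}.

\begin{lemma}\label{le:gauss}
Let $M$ be a continuous local martingale in a filtration $\mathbb G$, and let
$\tau\le T$ be a stopping time such that $Q=[M]_T-[M]_\tau$ is
$\cG_\tau$-measurable. Given $\cG_\tau$, the increment $M_T-M_\tau$ has law
$\cN(0,Q)$, and the ratio $\cE(M)_T/\cE(M)_\tau$ satisfies~\eqref{pcs}.
\end{lemma}

\begin{proof}
For $r>0$, the process $M'=1_{\{Q\le r\}}(M-M^\tau)$ is a continuous local
martingale with bounded bracket. Hence $\cE(i\theta M')$ is a bounded
martingale, equal to $1$ at $\tau$. This identifies the conditional
characteristic function. The last claim holds because weighting $\cN(-Q/2,Q)$ by
$e^x$ gives $\cN(Q/2,Q)$.
\end{proof}

\begin{proposition}\label{pr:easy}
If $Y$ is Ocone, then every $S^\phi$ is pathwise self-dual, hence put-call
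symmetric, and is conditionally self-dual in the natural filtration of $Y$.
\end{proposition}

\begin{proof}
Given $A$, the process $X^\phi$ is Gaussian with independent increments,
variance function $Q=\int\phi^2dA$ and mean $-Q/2$. Weighting by $S_T^\phi$
changes the mean to $Q/2$, which gives the conditional law of $-X^\phi$. For the
last claim apply Lemma~\ref{le:gauss} in the natural filtration initially
enlarged by $\sigma(A)$, in which $Y$ is a local martingale.
\end{proof}

For a partition $0=t_0<\dots<t_k=T$ we write
\[
y_i=Y_{t_i}-Y_{t_{i-1}},\qquad v_i=A_{t_i}-A_{t_{i-1}},\qquad V=A_T,\qquad
Z(\alpha)=\exp\big(\alpha\cdot y-\tfrac12\alpha^2\cdot v\big),
\]
where $\alpha^2=(\alpha_1^2,\dots,\alpha_k^2)$. We shall often use that a signed
measure on $\R^k$ is determined by its Laplace transform on any non-empty open
set where this converges absolutely. The next lemma is a local form of the
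criterion in~\cite{VY}.

\begin{lemma}\label{le:crit}
If for every partition the law of $y$ given $v$ is
$\cN(0,\operatorname{diag}v)$, then $Y$ is Ocone. For a given partition this
condition holds as soon as $E[Z(\alpha)\mid v]=1$ for all $\alpha$ in some
non-empty open set $O\subset\R^k$.
\end{lemma}

\begin{proof}
Refine a given partition successively, with mesh tending to zero. The
corresponding $\sigma$-fields $\sigma(v)$ increase to $\sigma(A)$, and
martingale convergence proves the first claim. For the second, take a regular
conditional law of $y$ given $v$. Almost surely its moment generating function
equals $\exp(\alpha^2\cdot v/2)$ at all rational points of $O$. By convexity it
is finite and continuous on $O$, so equality holds on all of $O$.
\end{proof}

Our main tool is a leverage which switches rapidly and at random, much as in the
chattering approximation of relaxed controls. It lets the local averages of
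$\phi$ and of $\phi^2$ vary separately. For vectors $\alpha,\psi$ set
\begin{equation}\label{mu}
m=\alpha\cdot y-\tfrac12\psi\cdot v,\qquad u=(\psi-\alpha^2)\cdot v,
\end{equation}
and note that
\begin{equation}\label{power}
\exp\big(pm+\tfrac12p^2u\big)=Z(p\alpha)\exp\big(-\tfrac12p(1-p)\,\psi\cdot v\big).
\end{equation}

\begin{lemma}\label{le:mix}
Let $D$ be finite, fix a partition, and let $\pi_i$ be a law on $D$ with mean
$\alpha_i$ and second moment $\psi_i$, $1\le i\le k$. On an extension of the
probability space there are random elements $\phi_n$ of $\cS(D)$, independent of
$\cF$ and each with finitely many possible outcomes, such that
\begin{description}
\item[(i)] $\phi_n(t)$ has law $\pi_i$ for $t\in(t_{i-1},t_i]$;
\item[(ii)] $\int_{t_{i-1}}^{t_i}\phi_n^2\,dA\to\psi_iv_i$ in probability;
\item[(iii)] almost surely, the law of $X_T^{\phi_n}$ given $\cF$ converges
weakly to $\cN(m,u)$.
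\end{description}
\end{lemma}

\begin{proof}
Divide each $(t_{i-1},t_i]$ into $n$ equal pieces, and give $\phi_n$ independent
values of law $\pi_i$ on them. Let $\Delta_jY$, $\Delta_jA$ be the increments
over the pieces, so that $e_n=\max_j(|\Delta_jY|+\Delta_jA)\to0$. Passing to a
subsequence, we may assume that for each $i$ the sum of the $(\Delta_jY)^2$ over
$(t_{i-1},t_i]$ tends to $v_i$ a.s.

Now condition on $\cF$. The integral in (ii) has mean $\psi_iv_i$ and variance at
most $Ce_nV$. The variable $X_T^{\phi_n}-m$ is a sum of independent centred terms
bounded by $Ce_n$, with total variance
\[
\sum_i(\psi_i-\alpha_i^2)\sum_{j\text{ in }(t_{i-1},t_i]}(\Delta_jY)^2+O(e_nV)
\longrightarrow u.
\]
Lindeberg's theorem, or Chebyshev's inequality if $u=0$, gives (iii).
\end{proof}

By averaging, any identity between expectations which holds for all
$\phi\in\cS(D)$ holds for $\phi_n$. If $D=\{a,b\}$, then necessarily
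\begin{equation}\label{chord}
\psi_i=(a+b)\alpha_i-ab .
\end{equation}
If $D$ has three elements, the points $(d,d^2)$, $d\in D$, are not collinear.
Then $(\alpha_i,\psi_i)$ can be any point of the open triangle $\Delta_D$ which
they span, and $\psi_i>\alpha_i^2$ there.

\section{Self-duality with two or three leverages}

The following result strengthens Theorem~\ref{th:RS} for each of the three
notions of self-duality. No martingale property of $Y$ is assumed.

\begin{theorem}\label{th:few}
Each of the following conditions implies that the continuous semimartingale $Y$
is an Ocone martingale.
\begin{description}
\item[(i)] For some $a\ne b$, all $S^\phi$ with $\phi\in\cS(\{a,b\})$ are
pathwise self-dual.
\item[(ii)] For some $a,b$ with $|a|\ne|b|$, all $S^\phi$ with
$\phi\in\cS(\{a,b\})$ are conditionally self-dual.
\item[(iii)] For some three-element set $D$, all $S^\phi$ with $\phi\in\cS(D)$
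are put-call symmetric at $T$.
\end{description}
\end{theorem}

\begin{proof}
We fix a partition and verify the condition of Lemma~\ref{le:crit}. In (i) and
(ii) let $a<b$.

\medskip
(i) Let $q_i^\phi=\int_{t_{i-1}}^{t_i}\phi^2dA$. This is an a.s.\ limit of sums
of squared increments of $\log S^\phi$, and these sums do not change when
$S^\phi$ is replaced by $1/S^\phi$. Hence, for bounded continuous $G\ge0$ and
$K>0$,
\[
E[S_T^\phi G(q^\phi)]=E[G(q^\phi)],\qquad
E[S_T^\phi;S_T^\phi>K]=P(S_T^\phi<1/K).
\]
Take $\alpha\in(a,b)^k$ and the corresponding $\phi_n$ of Lemma~\ref{le:mix}.
The variables $X_T^{\phi_n}$ are tight, so by the second identity the
$S_T^{\phi_n}$ are uniformly integrable. Passing to the limit in the first
identity, and using~\eqref{power} with $p=1$, we get
\[
E[Z(\alpha)G(\psi_1v_1,\dots,\psi_kv_k)]=E[G(\psi_1v_1,\dots,\psi_kv_k)].
\]
All $\psi_i$ are positive, so $E[Z(\alpha)\mid v]=1$.

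\medskip
(ii) Taking $f=1$ shows that the $S^\phi$ are martingales. A non-zero constant
$\phi$ then shows that $Y$ is a local martingale. We first derive the
orthogonality which underlies the results of~\cite{T}. Let $M=\int\phi\,dY$ and
$S=S^\phi$. The right-continuous process $R_t=E[(S_T/S_t)^p\mid\cF_t]$ is bounded
by $1$, and it is the same for $p=1/3$ and $p=2/3$. Put $N=Re^{-[M]/9}$. For both
values of $p$ the process $\cE(pM)N=S^pR$ is a martingale, and
\[
d(\cE(pM)N)=\cE(pM)\big(dN+pN_-\,dM+p\,d[M,N]\big).
\]
Thus $N+p[M,N]$ is a local martingale for two values of $p$. Since $[M,N]$ is
continuous and of finite variation, it vanishes, and $N$ is a bounded
martingale. Consequently
\[
E\Big[\exp\Big(-\frac19\int_0^T\phi^2dA\Big)\int_0^TH\phi\,dY\Big]=0
\]
for every bounded predictable $H$ such that $\int_0^TH^2dA$ is bounded.

Let $I\subset(a,b)$ be an open interval not containing $0$, take
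$\alpha\in I^k$, and insert $\phi_n$. The stochastic integrals are bounded in
$L^2$, so by Lemma~\ref{le:mix}(ii) the exponential may be replaced by
$e^{-\psi\cdot v/9}$ with an error tending to zero. Then, by
Lemma~\ref{le:mix}(i), we may replace $\phi_n$ by its mean, which is $\alpha_i$
on $(t_{i-1},t_i]$. These non-zero factors can be absorbed in $H$. We obtain
$E[e^{-\psi\cdot v/9}\int_0^TH\,dY]=0$. Since $a+b\ne0$, equation~\eqref{chord}
shows that $\psi$ ranges over an open set. Therefore
$E[\int_0^TH\,dY\mid v]=0$.

Identify $\theta\in\R^k$ with a step function on the partition, and apply this to
the real and imaginary parts of
$H_t=i\theta(t)\,\cE(i\int\theta\,dY)_t\,1_{\{A_t\le r\}}$. On $\{V\le r\}$ we
have $\int_0^TH\,dY=Z(i\theta)-1$. As $r$ is arbitrary,
$E[e^{i\theta\cdot y}\mid v]=e^{-\theta^2\cdot v/2}$.

\medskip
(iii) Let $0<p<1$ and $q=1-p$. Put-call symmetry gives $E[S_T^\phi]=1$ and
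$E[(S_T^\phi)^p]=E[(S_T^\phi)^q]$. In particular these powers are uniformly
integrable. Choose open intervals $I,J$ with $I\times J\subset\Delta_D$. By
Lemma~\ref{le:mix} and~\eqref{power},
\[
E[Z(p\alpha)e^{-pq\,\psi\cdot v/2}]=E[Z(q\alpha)e^{-pq\,\psi\cdot v/2}]\le1,
\qquad\alpha\in I^k,\ \psi\in J^k.
\]
Varying $\psi$ with $\alpha$ fixed gives
$E[Z(p\alpha)\mid v]=E[Z(q\alpha)\mid v]<\infty$ a.s. Let $p\downarrow0$ along a
sequence. The left side tends to $1$ by dominated convergence, because
$Z(p\alpha)\le1+e^{\alpha\cdot y/2}$ for $p\le1/2$. The right side tends to
$E[Z(\alpha)\mid v]$, because $e^{q\alpha\cdot y}$ is increasing in $q$ on
$\{\alpha\cdot y>0\}$ and bounded elsewhere. Hence $E[Z(\alpha)\mid v]=1$ for all
$\alpha\in I^k$.
\end{proof}

\section{Ocone martingales and a single payoff}

In this section $Y$ is a continuous local martingale. Thus $E[S_T^\phi]\le1$ and
$E[Z(\alpha)]\le1$, but we do not assume equality.

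\begin{definition}\label{def:test}
A Borel function $f:(0,\infty)\to\R$ is a \textbf{test payoff} if, for some
$\delta\in(0,1/2]$,
\begin{description}
\item[(a)] $|f(s)|\le C(s^\delta+s^{1-\delta})$ for all $s>0$;
\item[(b)] $f$ is continuous Lebesgue-a.e.\ and has one-sided limits at $1$, with
$f(1\pm t)=f(1\pm)+O(t^\delta)$ as $t\downarrow0$;
\item[(c)] $f(s)\ne sf(1/s)$ on a set of positive Lebesgue measure.
\end{description}
\end{definition}

Every piecewise H\"older continuous function satisfies (b), and (c) only says
that~\eqref{pcs} is not a tautology.

\begin{theorem}\label{th:payoff}
Let $f$ be a test payoff and let $D\subset\R$ have at least three elements. A
continuous local martingale $Y$ is Ocone if and only if
\begin{equation}\label{one}
E[f(S_T^\phi)]=E[S_T^\phi f(1/S_T^\phi)]\qquad\text{for all }\phi\in\cS(D).
\end{equation}
\end{theorem}

\begin{example}
Each of the following identities, required for all $\phi\in\cS(D)$,
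characterises Ocone martingales.

$(i)$ $E[(S_T^\phi)^p]=E[(S_T^\phi)^{1-p}]$ for one fixed $p\in(0,1)$,
$p\ne1/2$.

$(ii)$ $E[\min(S_T^\phi,K)]=E[\min(1,KS_T^\phi)]$ for one fixed positive $K\ne1$.
When $S^\phi$ is a martingale this reads
$E[(S_T^\phi-K)^+]=KE[(1/K-S_T^\phi)^+]$, that is, the implied volatilities at
$K$ and $1/K$ agree.

$(iii)$ $P(S_T^\phi>1)=E[S_T^\phi;S_T^\phi<1]$. When $S^\phi$ is a martingale and
$S_T^\phi$ has no atom at $1$, this says that the implied volatility has zero
slope at the money.
\end{example}

We prepare the proof with four lemmas. Put
\[
h(x)=f(e^x)-e^xf(e^{-x}),\qquad g(x)=e^{-x/2}h(x),
\]
so that~\eqref{one} reads $E[h(X_T^\phi)]=0$. The function $g$ is odd and not
a.e.\ zero, $h$ is a.e.\ continuous, and with $c=f(1+)-f(1-)$,
\begin{equation}\label{hbounds}
|h(x)|\le C(e^{\delta x}+e^{(1-\delta)x}),\qquad
|h(x)-c\sgn x|\le C|x|^\delta e^{|x|}.
\end{equation}
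Let $\gamma_u(x)=(2\pi u)^{-1/2}e^{-x^2/(2u)}$ and
$P_uh(m)=\int_\R h(x)\gamma_u(x-m)\,dx$. The latter is holomorphic for
$m\in\mathbb C$ and $\operatorname{Re}u>0$. Fix a partition. On $\{V>0\}$ define
\[
z=|y|/\sqrt V,\qquad \Pi(\alpha,\psi)=P_uh(m),
\]
with $m,u$ as in~\eqref{mu}. The real domain of $\Pi$ is the convex open set
$\mathcal U=\{(\alpha,\psi)\in\R^{2k}:\psi_i>\alpha_i^2\text{ for all }i\}$.

The first lemma is an instance of the method of mixtures for self-normalised
processes, see~\cite{PKL}.

\begin{lemma}\label{le:self}
For every $b>0$ we have $E[e^{z^2/8};\,b/2<V\le b]\le2^{k/2}$. Consequently
$E[e^{z^2/8}\min(V^\epsilon,V^{-\epsilon});V>0]<\infty$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
From $E[Z(\theta)]\le1$ we get $E[e^{\theta\cdot y};V\le b]\le e^{b|\theta|^2/2}$.
Integrating $\theta$ against $\cN(0,(2b)^{-1}\mathrm{Id})$ gives
$E[e^{|y|^2/(4b)};V\le b]\le2^{k/2}$, which implies the first claim. For the
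second, sum over $b=2^j$, $j\in\mathbb Z$.
\end{proof}

The next lemma will carry the hypothesis from the triangle $\Delta_D$ to all of
$\mathcal U$. We take a difference of two scales in order to cancel the jump of
$h$ at zero.

\begin{lemma}\label{le:analytic}
Let $\lambda>1$ and
$\widetilde\Pi(\alpha,\psi)=\Pi(\lambda\alpha,\lambda^2\psi)-\Pi(\alpha,\psi)$.
Then $E[\widetilde\Pi(\alpha,\psi);V>0]$ is real-analytic on $\mathcal U$, and it
may be differentiated any number of times under the expectation.
\end{lemma}

\begin{proof}
It suffices to show that each $(\alpha^\circ,\psi^\circ)\in\mathcal U$ has a
deterministic complex neighbourhood on which $\widetilde\Pi$ is holomorphic and
dominated by a variable integrable on $\{V>0\}$.

For each $\epsilon\in(0,1)$ there are $\eta_\epsilon\in(0,1)$ and $C_\epsilon$
such that
\begin{equation}\label{kernel}
|\gamma_u(x-m)|\le2\gamma_{(1+\epsilon)u^\circ}(x-m^\circ)
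\exp\big(C_\epsilon|m-m^\circ|^2/u^\circ\big)
\end{equation}
whenever $x,m^\circ\in\R$, $u^\circ>0$, $m\in\mathbb C$ and
$|u-u^\circ|\le\eta_\epsilon u^\circ$. Indeed, if $s$ is real and $\rho$ is close
enough to $1$, then
$\operatorname{Re}[\rho(s+d)^2]\ge s^2/(1+\epsilon)-C_\epsilon|d|^2$ for all
complex $d$. Apply this with $\rho=u^\circ/u$, $s=x-m^\circ$ and $d=m^\circ-m$.

Let $m^\circ,u^\circ$ be the values of~\eqref{mu} at
$(\alpha^\circ,\psi^\circ)$. The ratio $u^\circ/V$ lies between two positive
constants. If the complex point $(\alpha,\psi)$ is within distance $\eta\le1$ of
$(\alpha^\circ,\psi^\circ)$, then
\[
|u-u^\circ|\le C\eta u^\circ,\qquad|m-m^\circ|^2/u^\circ\le C\eta^2(z^2+V).
\]
Given $\epsilon\le1/16$, we choose $\eta$ so small that~\eqref{kernel} applies
and its last factor is at most $e^{\epsilon(z^2+V)}$. In particular $\Pi$ is
holomorphic on this neighbourhood.

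Consider first $\{V\ge1\}$, and put
$\kappa=\delta(1-\delta)\min_i\psi_i^\circ/6$. For small $\epsilon$,
\eqref{hbounds}, \eqref{kernel} and~\eqref{power} give
\[
|\Pi|\le Ce^{\epsilon(z^2+V)}\sum_{p\in\{\delta,1-\delta\}}
e^{pm^\circ+(1+\epsilon)p^2u^\circ/2}
\le C\sum_{p\in\{\delta,1-\delta\}}\big(Z(p\alpha^\circ)e^{-\kappa V}\big)\,
e^{\epsilon z^2-\kappa V}.
\]
Since $Z(\theta)^r=Z(r\theta)e^{r(r-1)\theta^2\cdot v/2}$, the factor in brackets
lies in $L^r$ for some $r>1$ which does not depend on $\epsilon$. Let $r'$ be the
conjugate exponent and take $\epsilon r'\le1/8$. By Lemma~\ref{le:self} the other
factor lies in $L^{r'}$ on $\{V\ge1\}$. So the bound is integrable there.

Now consider $\{0<V<1\}$. Here
$|m^\circ+\sqrt{(1+\epsilon)u^\circ}\,\Gamma|\le C\sqrt V(1+z+|\Gamma|)$,
so~\eqref{hbounds} and~\eqref{kernel} give
\[
|P_u(h-c\sgn)(m)|\le CV^{\delta/2}e^{\epsilon z^2+Cz}\le CV^{\delta/2}e^{z^2/8}.
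\]
The derivative of $P_u\sgn$ is $2\gamma_u$. The segment from $m$ to
$\alpha\cdot y$ has length at most $CV$, and on it
$|\gamma_u|\le CV^{-1/2}e^{2\epsilon z^2}$ by~\eqref{kernel}. Therefore
\[
|\Pi(\alpha,\psi)-c\,P_u\sgn(\alpha\cdot y)|\le CV^{\delta/2}e^{z^2/8},
\]
and the right side is integrable on $\{0<V<1\}$ by Lemma~\ref{le:self}.

The same estimates hold near $(\lambda\alpha^\circ,\lambda^2\psi^\circ)$. The
term $P_u\sgn(\alpha\cdot y)$ is invariant under
$(\alpha,\psi)\mapsto(\lambda\alpha,\lambda^2\psi)$, so it cancels in
$\widetilde\Pi$. This gives the required domination.
\end{proof}

Let $\mathrm{He}_n$ be the monic Hermite polynomials for the standard normal
law. For $n\ge1$ and $w>0$ put
\[
h_n(w)=w^{n/2}(P_wh)^{(n)}(-w/2)=E[h(\sqrt w\,\Gamma-w/2)\,\mathrm{He}_n(\Gamma)].
\]

\begin{lemma}\label{le:hermite}
Each $h_n$ decays exponentially as $w\to\infty$ and satisfies
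$h_n(w)=h_n(0+)+O(w^{\delta/2})$ as $w\downarrow0$. Moreover, there is a root of
unity $\omega\ne\pm1$ such that $h_n\not\equiv0$ whenever $\omega^n\ne1$.
\end{lemma}

\begin{proof}
The decay follows from the first bound in~\eqref{hbounds} and the identity
\[
E[e^{p(\sqrt w\Gamma-w/2)}|\mathrm{He}_n(\Gamma)|]
=e^{-p(1-p)w/2}E|\mathrm{He}_n(\Gamma+p\sqrt w)|.
\]
The second bound gives
$h_n(w)=cE[\sgn(\Gamma-\sqrt w/2)\mathrm{He}_n(\Gamma)]+O(w^{\delta/2})$, and
hence the behaviour at zero.

Let $\mathcal Z=\{n\ge1:h_n\equiv0\}$. If $\mathcal Z$ is empty, take
$\omega=i$. Otherwise, put $\rho_n(x)=(\frac12+x)^n-(\frac12-x)^n$. We have
$P_wh(x-w/2)=e^{x/2-w/8}P_wg(x)$, and $P_wg$ is odd. Hence
\[
h_n(w)=\tfrac12w^{n/2}e^{-w/8}\,\big(\rho_n(\partial_x)P_wg\big)(0).
\]
The function $\rho_n(\partial_x)P_wg$ is even and entire in $x$ and solves the
heat equation. For $n\in\mathcal Z$ it vanishes at $x=0$ for all $w$.
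Differentiation in $w$ shows that all its even derivatives vanish there too, so
it is identically zero.

The polynomials $\rho$ with $\rho(\partial_x)P_1g=0$ form an ideal, whose monic
generator thus divides $\rho_n$ for every $n\in\mathcal Z$. The function
$P_1g(x)=e^{-x^2/2}\int e^{xs}g(s)\gamma_1(s)\,ds$ is non-zero and odd, so the
generator is neither $1$ nor $x$. Since $0$ is a simple root of $\rho_n$, the
generator has a root $x_0\ne0$. Then
$\omega=(\frac12+x_0)/(\frac12-x_0)$ is well defined, differs from $\pm1$, and
satisfies $\omega^n=1$ for all $n\in\mathcal Z$.
\end{proof}

\begin{lemma}\label{le:PL}
Let $F$ be entire with $|F(\zeta)|\le\exp(b(\operatorname{Im}\zeta)^2)$ for some
$b>0$. If $F(\omega\zeta)=F(\zeta)$ for a root of unity $\omega\ne\pm1$, then $F$
is constant.
\end{lemma}

\begin{proof}
For each of the lines $\omega^j\R$ we have
$|F(\zeta)|\le\exp(b\operatorname{dist}(\zeta,\omega^j\R)^2)$. These lines cut
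the plane into sectors of opening $\beta\le\pi/2$. After a rotation, a given
sector is $\{|\arg\zeta|<\beta/2\}$. On the rays
$\arg\zeta=\pm(\beta/2-\epsilon)$ we have
$|F(\zeta)|\le e^{b\epsilon^2|\zeta|^2}$ and
$\operatorname{Re}\zeta^2\ge|\zeta|^2\sin2\epsilon$. So
$F(\zeta)\exp(-b\epsilon^2\zeta^2/\sin2\epsilon)$ is bounded by $1$ on these
rays. It has order at most $2$ and the rays enclose an angle smaller than
$\pi/2$, so by the Phragm\'en--Lindel\"of principle it is bounded by $1$ between
them. Letting $\epsilon\downarrow0$ gives $|F|\le1$ on every sector, and
Liouville's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:payoff}]
Necessity follows from Proposition~\ref{pr:easy}. Conversely,
assume~\eqref{one}. We may suppose that $D$ has exactly three elements. Fix a
partition.

\medskip
\emph{Step 1: extension of the identity.}
Let $(\alpha_i,\psi_i)\in\Delta_D$ for all $i$, and take $\phi_n$ from
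Lemma~\ref{le:mix}. By~\eqref{hbounds} the variables $h(X_T^{\phi_n})$ are
bounded in $L^{1/(1-\delta)}$. On $\{V=0\}$ they vanish, since $Y$ vanishes there
and $h(0)=0$. On $\{V>0\}$ we have $u>0$, so $\cN(m,u)$ does not charge the
discontinuities of $h$. Passing to the limit in $E[h(X_T^{\phi_n})]=0$ gives
$E[\Pi(\alpha,\psi);V>0]=0$.

Fix $\lambda>1$ so close to $1$ that $\Delta_D$ meets its preimage under
$(s,t)\mapsto(\lambda s,\lambda^2t)$. Then $E[\widetilde\Pi;V>0]$ vanishes on a
non-empty open subset of $\mathcal U$. By Lemma~\ref{le:analytic},
\begin{equation}\label{everywhere}
E[\widetilde\Pi(\alpha,\psi);V>0]=0\qquad\text{for all }(\alpha,\psi)\in\mathcal U.
\end{equation}

\emph{Step 2: expansion at $\alpha=0$.}
Fix $a\in\R^k$ and define $H_n$ by $Z(\zeta a)=\sum_{n\ge0}H_n\zeta^n/n!$. Each
$H_n$ is a linear combination of the terms $(a\cdot y)^{n-2j}(a^2\cdot v)^j$.
Thus, for $n\ge1$, it vanishes on $\{V=0\}$ and satisfies
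$|H_n|\le CV^{n/2}(1+z)^n$ on $\{V>0\}$.

Let $\psi\in(0,\infty)^k$ and $w=\psi\cdot v$. Then
$\Pi(\zeta a,\psi)=P_{w-\zeta^2a^2\cdot v}\,h(\zeta a\cdot y-w/2)$. Taylor's
formula and the heat equation $\partial_wP_wh=\frac12(P_wh)''$ give
\[
\partial_\zeta^n\Pi(\zeta a,\psi)\big|_{\zeta=0}
=H_n\,(P_wh)^{(n)}(-w/2)=H_nw^{-n/2}h_n(w).
\]
The factor $H_nw^{-n/2}$ does not change when $(a,\psi)$ is replaced by
$(\lambda a,\lambda^2\psi)$. Fix $n$ with $\omega^n\ne1$, where $\omega$ comes
from Lemma~\ref{le:hermite}, and set
\[
R=H_nw^{-n/2},\qquad L=\log w,\qquad\ell(s)=h_n(\lambda^2e^s)-h_n(e^s).
\]
Differentiating~\eqref{everywhere} $n$ times along $(\zeta a,e^s\psi)$ at
$\zeta=0$, we obtain
\begin{equation}\label{conv}
E[R\,\ell(L+s);V>0]=0\qquad\text{for all }s\in\R.
\end{equation}

\emph{Step 3: removal of the payoff.}
We argue as in Wiener's $L^2$ Tauberian theorem. By Lemma~\ref{le:hermite},
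$|\ell(s)|\le Ce^{-\delta|s|/2}$. Also $\ell\not\equiv0$, since otherwise
$h_n(t)=h_n(\lambda^{2j}t)\to0$ as $j\to\infty$ for every $t>0$. So the Fourier
transform of $\ell$ is analytic in a strip and non-zero almost everywhere.

For $\chi\in C_c(\R)$ put $r(s)=E[R\chi(L+s);V>0]$. The ratio $w/V$ lies between
positive constants. Hence $|R|\le C(1+z)^n$, and the condition $\chi(L+s)\ne0$
confines $V$ to a number of dyadic intervals which is bounded uniformly in $s$. By
Lemma~\ref{le:self}, $r$ is continuous and $E[R^2|\chi(L+s)|;V>0]$ is bounded in
$s$. The Cauchy--Schwarz inequality gives $r(s)^2\le CE[|\chi(L+s)|;V>0]$, so
$r\in L^2(\R)$. The same bounds justify Fubini's theorem in
\[
(\ell*r)(s)=\int\chi(x)\,E[R\,\ell(L+s-x);V>0]\,dx=0,
\]
where we used~\eqref{conv}. Taking Fourier transforms yields $r\equiv0$.

In particular $r(0)=0$ for every $\chi$, that is, $E[H_nG(w);V>0]=0$ for all
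$G\in C_c(0,\infty)$. By Lemma~\ref{le:self} the variable $H_ne^{-w}$ is
integrable, so dominated convergence gives $E[H_ne^{-\psi\cdot v}]=0$. This holds
for all $\psi\in(0,\infty)^k$. Uniqueness of Laplace transforms now shows that
\begin{equation}\label{coeff}
E[H_nG(v)]=0\qquad\text{whenever }\omega^n\ne1,
\end{equation}
for every Borel function $G$ on $\R^k$ with $|G|\le1$ and bounded support.

\medskip
\emph{Step 4: conclusion.}
For such a $G$ let $F(\zeta)=E[Z(\zeta a)G(v)]$, and choose $b>0$ with
$a^2\cdot v\le2b$ on the support of $G$. For $|\zeta|\le t$ the integrand is
dominated by a constant multiple of $Z(ta)+Z(-ta)$. So $F$ is entire, with Taylor
coefficients $E[H_nG(v)]/n!$. Since
\[
|Z(\zeta a)|=Z((\operatorname{Re}\zeta)a)
\exp\big(\tfrac12(\operatorname{Im}\zeta)^2a^2\cdot v\big),
\]
we have $|F(\zeta)|\le\exp(b(\operatorname{Im}\zeta)^2)$. By~\eqref{coeff},
$F(\omega\zeta)=F(\zeta)$. Lemma~\ref{le:PL} gives $F(1)=F(0)$. As $G$ is
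arbitrary, $E[Z(a)\mid v]=1$ for every $a\in\R^k$, and $Y$ is Ocone by
Lemma~\ref{le:crit}.
\end{proof}

\section{Conditionally symmetric martingales which are not Ocone}

Tehranchi~\cite{T} related conditional symmetry to the preservation of the
martingale property when a single value $A_t$ is revealed in advance. The Ocone
property concerns the whole path of $A$. We separate the two by means of
Bernstein's classical example of signs which are dependent although every proper
subfamily is independent.

Fix $n\ge1$. Let $(B,W)$ be a planar Brownian motion on $[0,\infty)$ with
augmented filtration $\mathbb F$. Let $v=(v_1,v_2,v_3)$ be a function of
$(W_s)_{s\le1}$ which is uniformly distributed on $[1,2]^3$. From the increments
of $W$ on $[4,5]$ construct independent variables
$U,\varepsilon_1,\dots,\varepsilon_n$, where $U$ is uniform on $[0,1]$ and the
$\varepsilon_j$ are symmetric signs. Put $y_i=\sqrt{v_i}(B_{i+1}-B_i)$ for
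$i=1,2,3$, and let $\xi$ be a Borel function of $(y,v)$ with $|\xi|\le1$. Set
$\eta=1$ if $U\le(1+\xi)/2$ and $\eta=-1$ otherwise, and let
$\varepsilon_{n+1}=\eta\,\varepsilon_1\cdots\varepsilon_n$. Define $\sigma>0$ and
$Y$ by
\begin{equation}\label{model}
\sigma_t^2=
\begin{cases}
v_i,&t\in(i,i+1],\quad i=1,2,3,\\
1+\frac12\varepsilon_j\sin(2\pi t),&t\in(4+j,5+j],\quad j=1,\dots,n+1,\\
1,&\text{otherwise},
\end{cases}
\qquad Y=\int\sigma\,dB.
\end{equation}
The process $\sigma$ is predictable and $1/2\le\sigma^2\le2$. Hence $Y$ and all
$S^\phi$ are martingales, and $A_\infty=\infty$. Every $\mathbb F$-martingale is
continuous, as is assumed in~\cite{T}. Note that $y_i$ and $v_i$ are the
increments of $Y$ and $A$ over $(i,i+1]$.

\begin{theorem}\label{th:tehranchi}
Suppose that $\xi$ is not a.s.\ a function of $v$, for instance $\xi=\sgn y_1$.
Then the martingale~\eqref{model} is not Ocone on $[0,n+6]$. Nevertheless, for
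all times $s_1,\dots,s_n$ and every bounded stopping time $\tau$, the law of
\[
(Y_{s_j}-Y_{s_j\wedge\tau})_{1\le j\le n}
\]
given $\cF_\tau$ is symmetric. In particular $Y$ is conditionally symmetric for
every horizon. Moreover, $S^\phi$ is conditionally self-dual for every horizon
whenever $|\phi|$ is constant.
\end{theorem}

\begin{proof}
The path of $A$ determines $v$ and all the signs, hence also their product
$\eta$. If $Y$ were Ocone, we would have $E[\xi\mid A]=E[\xi\mid v]$. Since
$E[\eta\mid\cF_4]=\xi$, this would give
\[
E[\xi^2]=E[\eta\xi]=E\big[\eta\,E[\xi\mid v]\big]=E\big[\xi\,E[\xi\mid v]\big].
\]
Then $\xi=E[\xi\mid v]$ a.s., contrary to the assumption.

Given $s_1,\dots,s_n$, choose $J\le n+1$ such that $(4+J,5+J)$ contains none of
them. Put $\cG_t=\cF_t\vee\sigma(v,\varepsilon_j:j\ne J)$. The sine integrates to
zero over each unit interval, so $A_{s_1},\dots,A_{s_n}$ are $\cG_0$-measurable.

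We claim that the increments of $B$ after $t$ are independent of $\cG_t$. For
$t\ge4$ this holds because, up to null sets,
$\cG_t\subset\sigma(B_s:s\le t)\vee\sigma(W)$. For $t<4$, observe that given $B$,
$(W_s)_{s\le4}$ and $U$, the vector $(\varepsilon_1,\dots,\varepsilon_{n+1})$ is
uniform among the sign vectors with product $\eta$. Thus
$(\varepsilon_j)_{j\ne J}$ is conditionally uniform on $\{-1,1\}^n$. It follows
that $B$, $(W_s)_{s\le4}$ and $(\varepsilon_j)_{j\ne J}$ are independent, which
proves the claim.

Consequently $B$ is a Brownian motion, and $Y$ a martingale, in the usual
augmentation of $(\cG_t)$. For $M=\sum_j\theta_jY^{s_j}$, and any $T$ exceeding
$\tau$ and all $s_j$, the variable
\[
[M]_T-[M]_\tau=\sum_{j,l}\theta_j\theta_l
(A_{s_j\wedge s_l}-A_{s_j\wedge s_l\wedge\tau})
\]
is $\cG_\tau$-measurable. By Lemma~\ref{le:gauss}, the conditional characteristic
function of $(Y_{s_j}-Y_{s_j\wedge\tau})_j$ given $\cG_\tau$ is real. The same is
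then true given $\cF_\tau$, which proves the symmetry. For the last assertion let
$s_1$ be the horizon and apply Lemma~\ref{le:gauss} to $M=\int\phi\,dY$, whose
bracket is a constant multiple of $A$.
\end{proof}

Symmetry of these vectors for all $n$ simultaneously does imply the Ocone
property~\cite{O,SS}. Theorem~\ref{th:tehranchi} shows that no finite $n$ does.

So far the randomness of $v$ has played no role. We now use it to choose a $\xi$
which leverages with two values cannot detect. By~\eqref{chord}, such leverages
produce only collinear points $(\alpha_i,\psi_i)$. Put $x_i=y_i/v_i$ and
$\mathbf1=(1,1,1)$, and for $\alpha\in\R^3$ let again
$Z(\alpha)=\exp(\alpha\cdot y-\frac12\alpha^2\cdot v)$.

\begin{lemma}\label{le:xi}
There is a smooth function $\xi=\xi(x,v)$ with $|\xi|\le1$, not a.s.\ a function
of $v$, such that $\xi(c\mathbf1-x,v)=\xi(x,v)$ for all $c\in\R$, and
\[
E[\xi\,Z(\alpha)e^{-\beta\cdot v}]=0
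\]
whenever the three points $(\alpha_i,\beta_i)\in\R^2$ are collinear.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of functions
$\chi(x,v)=\chi_0(x_1-x_3,x_2-x_3,v)$ with
$\chi_0\in C_c^\infty(\R^2\times(1,2)^3)$. For $\chi\in\mathcal C$ put
\[
\widehat\chi(\alpha,\beta)=E[\chi Z(\alpha)e^{-\beta\cdot v}]
=\iint\chi\,\Lambda\,dx\,dv,\qquad
\Lambda=\prod_{i=1}^3\sqrt{\frac{v_i}{2\pi}}\,
e^{-v_i(x_i-\alpha_i)^2/2-\beta_iv_i}.
\]
This is a Laplace transform in $(y,v)$, so $\chi\mapsto\widehat\chi$ is
injective. Direct differentiation gives
\[
\alpha_i\Lambda=(x_i+v_i^{-1}\partial_{x_i})\Lambda,\qquad
\beta_i\Lambda=-(\partial_{v_i}+\tfrac12v_i^{-2}\partial_{x_i}^2)\Lambda.
\]
The adjoint operators are $\mathsf a_i=x_i-v_i^{-1}\partial_{x_i}$ and
$\mathsf b_i=\partial_{v_i}-\frac12v_i^{-2}\partial_{x_i}^2$. The differences
$\mathsf a_i-\mathsf a_j$ map $\mathcal C$ into itself and reverse parity in $x$.
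The $\mathsf b_i$ map $\mathcal C$ into itself and preserve parity. Take a
non-zero $\chi\in\mathcal C$ which is odd in $x$, and let
\[
\xi=\big[(\mathsf a_2-\mathsf a_3)\mathsf b_1+(\mathsf a_3-\mathsf a_1)\mathsf b_2
+(\mathsf a_1-\mathsf a_2)\mathsf b_3\big]\chi.
\]
Then $\xi\in\mathcal C$ is even in $x$, which gives the stated invariance. After
scaling $\chi$ we have $|\xi|\le1$. Integration by parts yields
\[
\widehat\xi(\alpha,\beta)=\big[(\alpha_2-\alpha_3)\beta_1+(\alpha_3-\alpha_1)\beta_2
+(\alpha_1-\alpha_2)\beta_3\big]\,\widehat\chi(\alpha,\beta).
\]
The bracket vanishes exactly when the three points are collinear. Since
$\widehat\chi$ is continuous and not identically zero, $\xi\ne0$. Finally,
$\widehat\xi(0,\beta)=0$ for all $\beta$, so $E[\xi\mid v]=0$ and $\xi$ is not a
function of $v$.
\end{proof}

\begin{theorem}\label{th:sharp}
With $\xi$ as in Lemma~\ref{le:xi}, the martingale~\eqref{model} has all the
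properties in Theorem~\ref{th:tehranchi}. In addition, for every horizon $T$,
\begin{description}
\item[(i)] $S^\phi$ is pathwise self-dual for every constant $\phi$;
\item[(ii)] $S^\phi$ is put-call symmetric at $T$ for every Borel function $\phi$
which takes at most two values.
\end{description}
\end{theorem}

\begin{proof}
On $[0,5]$ the volatility depends only on $W$, so $Y$ is Ocone there. By
Proposition~\ref{pr:easy} we may assume $T>5$.

(i) Let $\phi=c$ and $dQ=S_T^c\,dP$. Put $\widetilde B=c\int\sigma\,dt-B$. By
Girsanov's theorem, $(\widetilde B,W)$ is a planar Brownian motion on $[0,T]$
under $Q$. Replacing $B$ by $\widetilde B$ in the construction changes $x$ into
$c\mathbf1-x$. This leaves $\xi$, and hence $\sigma$, unchanged. So with
$\widetilde Y=\int\sigma\,d\widetilde B=cA-Y$, the pair $(\widetilde Y,A)$ has
the same law under $Q$ as $(Y,A)$ has under $P$. It remains to note that
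$c\widetilde Y-c^2A/2=-X^c$.

(ii) Let $\phi$ take values in $\{a,b\}$, write $S=S^\phi$, and for $p\in\R$ put
$r=p(1-p)/2$. Conditioning on $\cF_4\vee\sigma(W)$ first, we find
\[
E[(S_T/S_4)^p\mid\cF_4]
=E\Big[\exp\Big(-r\int_4^T\phi^2dA\Big)\,\Big|\,\cF_4\Big]=c_0(r)+c_1(r)\,\xi
\]
with deterministic $c_0,c_1$. Indeed, the integral depends only on the signs, and
the conditional probability of each sign vector is affine in $\xi$. Thus
\[
E[S_T^p]=c_0(r)\,E\Big[\exp\Big(-r\int_0^4\phi^2dA\Big)\Big]+c_1(r)\,E[\xi S_4^p].
\]
Put $\alpha_i=\int_i^{i+1}\phi\,dt$ and $\psi_i=\int_i^{i+1}\phi^2dt$. Given
$(y,v)$ and $(B_s)_{s\le1}$, the increment $X_4^\phi-X_1^\phi$ has law
$\cN(m,u)$, with $m,u$ as in~\eqref{mu}. By~\eqref{power},
\[
E[\xi S_4^p]=\exp\Big(-r\int_0^1\phi^2dt\Big)\,E[\xi\,Z(p\alpha)e^{-r\psi\cdot v}].
\]
Since $\phi^2=(a+b)\phi-ab$, relation~\eqref{chord} holds. The points
$(p\alpha_i,r\psi_i)$ are therefore collinear, and the last expectation is zero.
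Hence $E[S_T^p]$ depends on $p$ only through $r$, that is,
$E[S_T^p]=E[S_T^{1-p}]$ for all real $p$. So $X_T^\phi$ under $P$ and $-X_T^\phi$
under $S_T\,dP$ have the same finite moment generating function, which
proves~\eqref{pcs}.
\end{proof}

A linear change of time places $[0,n+6]$ inside any given interval $[0,T]$.
Combining Proposition~\ref{pr:easy} with Theorems~\ref{th:few}, \ref{th:payoff}
and~\ref{th:sharp}, we obtain the full classification.

\begin{corollary}\label{cor:sharp}
Let $D\subset\R$, and consider continuous local martingales on $[0,T]$ in their
natural filtrations. Required for all $\phi\in\cS(D)$,
\begin{description}
\item[(i)] pathwise self-duality of $S^\phi$ characterises the Ocone martingales
if and only if $D$ has at least two elements;
\item[(ii)] conditional self-duality of $S^\phi$ does so if and only if $D$
contains two numbers of different absolute value;
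\item[(iii)] put-call symmetry of $S^\phi$ at $T$ does so if and only if $D$ has
at least three elements. The same holds for the identity~\eqref{one} with any one
test payoff.
\end{description}
\end{corollary}

This also settles the relation between strong and conditional self-duality, which
was left aside in~\cite{RS}. The former implies the latter in the natural
filtration. The converse fails, even if conditional and pathwise self-duality are
both assumed for all horizons and all constant leverages.

It remains to comment on the conditions on the payoff. In
Definition~\ref{def:test}(a) the value $\delta=0$ cannot be admitted: for $f=1$
the identity~\eqref{one} only says that $E[S_T^\phi]=1$, and this holds
for~\eqref{model}. We do not know whether the regularity of $f$ at $1$ required
in (b) can be dropped.

\end{document}
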